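\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\title{Stability conditions and birational contractions in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\aA}{\mathcal{A}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Stab}{Stab}
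\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Imm}{Im}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective variety of dimension at least four with
$H^1(\oO_X)=0$. We prove that every variety occurring in a minimal model
program of $X$, singular or not, is a connected component of a moduli space
of Bridgeland stable objects on $X$, and carries a universal family.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $X$ be a smooth complex projective variety, and let
\begin{align}\label{mmp}
X=X_0\dashrightarrow X_1\dashrightarrow X_2\dashrightarrow\cdots
\end{align}
be the divisorial contractions and flips of a minimal model program (MMP).
Toda~\cite[Question~1.1]{Tod1} asked two things about this sequence: whether
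every $X_i$ is a moduli space of Bridgeland (semi)stable objects in
$D^b\Coh(X)$, and whether the maps between the $X_i$ are wall-crossings.

His main theorem treats an extremal contraction $f\colon X\to Y$ with
$\dim X\le 3$, using objects with the class of a skyscraper sheaf. For
3-folds, it identifies $Y$ with a coarse moduli space, or an irreducible
component of one, for a conjectural stability condition. Toda also points out
why a singular $Y$ should not be expected to be a fine moduli space of these
objects: the complex $\mathbf{L}f^{\ast}\oO_y$ is unbounded when $y$ is a
singular point.

In this paper we allow other numerical classes. This lets us treat the first
half of the question for all steps of (\ref{mmp}) in all dimensions at least
four, with actual stability conditions and with universal families.

\subsection{Result for birational contractions}
Fix a very ample divisor $H$ on $X$. Let $\Stab^{\dag}_H(X)$ be the connected
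component of the space of stability conditions constructed in~\cite{Li},
\cite{LLL}. For $\sigma\in\Stab^{\dag}_H(X)$, the $\sigma$-semistable objects
of a given phase and numerical class $v$ have a proper moduli space
$M_{\sigma}(v)$.

\begin{defi}
A variety $Y$ is a \emph{fine component} of $M_{\sigma}(v)$ if there is a
perfect complex on $X\times Y$, whose fibers over $Y$ are $\sigma$-stable,
which induces an isomorphism of schemes from $Y$ onto a connected component of
$M_{\sigma}(v)$.
\end{defi}

A \emph{birational contraction} is a birational map $X\dashrightarrow Y$ to a
normal projective variety whose inverse contracts no divisor. Our main result
is as follows.

\begin{thm}\label{thm:main}
Let $X$ be a smooth projective variety with $\dim X\ge 4$ and $H^1(\oO_X)=0$.
Let $X\dashrightarrow Y$ be a birational contraction with $Y$
Cohen--Macaulay. Then $Y$ is a fine component of $M_{\sigma}(v)$ for some
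numerical class $v$ and some $\sigma\in\Stab^{\dag}_H(X)$.
\end{thm}

The varieties produced by the MMP have rational singularities, hence are
Cohen--Macaulay (cf.~\cite[Chapter~5]{KM}). We therefore obtain:

\begin{cor}\label{cor:main}
Let $X$ be as in Theorem~\ref{thm:main}. Each of the following is a fine
component of a moduli space of Bridgeland stable objects in $D^b\Coh(X)$:
\begin{itemize}
\item the target of any birational extremal contraction of $X$;
\item every $X_i$ in any MMP (\ref{mmp}), and the base of every flip in it;
\item every minimal model of $X$, and the canonical model if $X$ is of
general type.
\end{itemize}
\end{cor}

No assumption is made on the exceptional loci. For instance, $X\to Y$ may be
the blow-up of an ordinary triple point on a hypersurface in $\PP^5$, which
contracts a cubic 3-fold.

In Section~\ref{sec:ex} we show that neither hypothesis on $X$ can be removed
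from Theorem~\ref{thm:main}. It fails for a small contraction of a
Calabi--Yau 3-fold, and Corollary~\ref{cor:main} fails for some $X$ with
$H^1(\oO_X)\neq0$ in every dimension at least four.

The result has the following limits. The class $v$ depends on $Y$, and
$M_{\sigma}(v)$ may have other connected components. We do not prove that the
maps in (\ref{mmp}) are wall-crossings, and we prove nothing new about the MMP
of a 3-fold.

\subsection{Result for vector bundles on singular varieties}
The unboundedness of $\mathbf{L}f^{\ast}\oO_y$ is not cured by passing to
syzygies of $\oO_y$, since at a singular point they all have infinite
projective dimension. Instead we truncate a locally free resolution of
$\oO_y$ and dualize it. The cokernel is a global version of the Auslander
transpose of the ideal of $y$. It has projective dimension two for every $y$,
and in dimension at least four it has the same deformations as $\oO_y$. Its
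second syzygy gives:

\begin{thm}\label{thm:bundle}
Let $Y$ be a normal Cohen--Macaulay projective variety with $\dim Y\ge4$ and
$H^1(\oO_Y)=0$, with a very ample polarization. There is a vector bundle on
$Y\times Y$ whose fibers $E_y$, $y\in Y$, are slope stable and pairwise
non-isomorphic, and which induces every infinitesimal deformation of each
$E_y$.
\end{thm}

To prove Theorem~\ref{thm:main}, we transport $E_y$ along the graph of
$X\dashrightarrow Y$ to a quotient of a trivial bundle on $X$. We encode this
quotient by a three term complex of sums of line bundles. Finally we construct
a stability condition for which the three line bundles, suitably shifted, are
stable of the same phase. A small deformation of it makes the complexes stable.

\subsection{Relation to existing works}
For surfaces, both halves of Toda's question are answered in~\cite{Tod2}, and
contractions to singular surfaces are studied in~\cite{TX}, \cite{Vil}. The
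existence of stability conditions in all dimensions is due to Li~\cite{Li}.
Their moduli spaces are constructed in~\cite{LLL}, where $X$ itself is
recovered as a moduli space of skyscraper sheaves. Their full support property
is proved in~\cite{Che}. We use these results as stated in
Theorem~\ref{thm:Li}.

Stability of syzygy sheaves has been studied by many authors; see~\cite{But}
for curves, \cite{ELM}, \cite{Rek} for rank one, and~\cite{MR}, \cite{Mon} for
results in higher rank. We need it in arbitrary rank on singular varieties,
and include a proof. It follows the method of~\cite{But}, \cite{Rek} of
bounding the sections of Harder--Narasimhan factors. Deformations of a bundle
and of its syzygy bundle are compared by Fantechi and Mir\'o-Roig~\cite{FM};
Lemma~\ref{lem:syzdef} is a variant of their result. The encoding of sheaves
by linear algebra data is modeled on~\cite{Kin}, \cite{AK}. Xu~\cite{Xu} uses
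flat degenerations and deformations of the central charge to compare Bridgeland
and Gieseker stability. Section~\ref{sec:line} uses the same two devices,
outside the range of parameters of his comparison theorem.

\subsection{Plan of the paper}
Section~\ref{sec:back} collects the facts on stability conditions and
deformations that we need. Theorem~\ref{thm:bundle} is proved in
Section~\ref{sec:bundle}. The stability condition is constructed in
Section~\ref{sec:line}, and Theorem~\ref{thm:main} is proved in
Section~\ref{sec:main}. Section~\ref{sec:ex} contains the examples.

\subsection{Notation and convention}
We work over $\CC$. The letter $R$ denotes an Artinian local $\CC$-algebra
with residue field $\CC$. A \emph{family} of objects on a projective variety
$W$ over a base $B$ is a $B$-perfect object of $D^b\Coh(W\times B)$. If its
fibers are sheaves, it is a $B$-flat sheaf. A \emph{deformation} is a family
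over some $\Spec R$. The largest and smallest Harder--Narasimhan (HN) phases
of an object are written $\phi^{+}$ and $\phi^{-}$.

\section{Background on stability conditions}\label{sec:back}

\subsection{Deforming the real part}
We write a stability condition~\cite{Bri} as $\sigma=(Z,\aA)$, where $\aA$ is
the heart and $Z$ is the central charge, defined on a finite rank quotient
$\Lambda$ of the Grothendieck group. Its slicing is denoted by $\pP$. We
always require the support property: $\lVert E\rVert\le C|Z(E)|$ for all
semistable $E$, where $\lVert\ast\rVert$ is a norm on $\Lambda_{\RR}$.

We use the following case of the deformation theorem
(\cite[Theorem~7.1]{Bri}, \cite{Bay}). There is an absolute constant $c>0$
such that, if a homomorphism $\lambda\colon\Lambda\to\RR$ satisfies
\begin{align}\label{small}
|\lambda(E)|\le c\,|Z(E)|\quad\text{for all $\sigma$-semistable }E,
\end{align}
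then $(Z+t\lambda,\aA)$, $0\le t\le1$, is a continuous path of stability
conditions. The constant in their support property can be taken independent
of $t$.

\begin{lem}\label{lem:king}
Let $v\in\Lambda$ satisfy $Z(v)\in i\RR_{>0}$, and let
$\theta\colon\Lambda\to\RR$ be a homomorphism with $\theta(v)=0$. The
following holds for $0<t\ll1$. If $E\in\pP(1/2)$ has class $v$, and
$\theta(F)<0$ for all subobjects $0\neq F\subsetneq E$ in $\pP(1/2)$, then $E$
is stable for $\sigma_t=(Z-t\theta,\aA)$.
\end{lem}
\begin{proof}
Otherwise there is a $\sigma_t$-stable subobject $F\subsetneq E$ in $\aA$ of
phase at least $1/2$. Since $E$ is $\sigma$-semistable, we have
\[
0\le\Ree Z(F)\le t\theta(F),\qquad 0\le\Imm Z(F)\le\Imm Z(v).
\]
The support property gives $\lVert F\rVert\le C(t\theta(F)+\Imm Z(v))$. So for
small $t$ the class of $F$ lies in a finite set independent of $t$ and $E$.
For still smaller $t$ this forces $\Ree Z(F)=0$. Then $F$ is a subobject of
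$E$ in $\pP(1/2)$ with $\theta(F)\ge0$, a contradiction.
\end{proof}

\subsection{Li's stability conditions}
Let $A$ be the product of $N$ copies of an elliptic curve. Let $\Theta_j$ be
the pull-back of the origin of the $j$-th factor, and put
$\Theta=\sum_j\Theta_j$. Stability conditions on $A$ are taken with respect to
the lattice $\Lambda_A$ which records the numbers
$\int_A\ch(\ast)\prod_{j\in J}\Theta_j$ for $J\subset\{1,\dots,N\}$. Let
\[
\pi\colon A\to(\PP^1)^N\to\mathrm{Sym}^N\PP^1=\PP^N
\]
be the quotient by signs and permutations. It is finite and flat, and
$\pi^{\ast}\oO(1)\cong\oO(2\Theta)$.

Given an exact functor $\Psi$ and a stability condition $\tau$ on its target,
let $\Psi^{-1}\tau$ denote the central charge $Z\circ\Psi$ together with the
subcategories $\Psi^{-1}\pP(\phi)$. If this is a stability condition, then
$\Psi$ preserves HN filtrations.

\begin{thm}\label{thm:Li}
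(i) \emph{(\cite{Liu}, \cite{FLZ}, \cite{LMPSZ};
see~\cite[Theorems~5.1, 5.2]{Li}.)}
For any stability condition on $A$, the skyscraper sheaves are stable of a
common phase. This phase and the central charge determine the stability
condition. There is a stability condition $\tau_0$ with central charge
$-\int_Ae^{-i\Theta}\ch(\ast)$ for which this phase is one.

(ii) \emph{(\cite[Lemma~5.3]{Li}.)} Let $[m]$ be multiplication by $m\ge1$ on
$A$. If $\tau$ is a stability condition on $A$, so is
$\tau^{(m)}:=([m]_{\ast})^{-1}\tau$.

(iii) \emph{(\cite[Section~6]{Li}, \cite[Theorems~5.6, 6.2]{LLL}.)}
Let $\iota\colon X\hookrightarrow\PP^N$ be a smooth projective variety with
hyperplane class $H$. For $m\gg0$,
$(\pi^{\ast}\iota_{\ast})^{-1}\tau_0^{(m)}$ is a stability condition on $X$
with respect to the lattice of Hilbert polynomials.

(iv) \emph{(\cite[Theorem~1.1, Remark~1.2]{LLL},
\cite[Corollary~B]{Che}.)} The stability conditions in (iii) lie in one
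connected component $\Stab^{\dag}_H(X)$, which depends only on $H$. Each
$\sigma$ in it has the support property for the whole numerical Grothendieck
group. The stack of $\sigma$-semistable objects of a fixed class $v$ and phase
is of finite type, and has a proper good moduli space $M_{\sigma}(v)$.
\end{thm}

In (iv), the stable objects form a $\mathbb{G}_m$-gerbe over an open subspace
of $M_{\sigma}(v)$ (cf.~\cite[Theorem~21.24]{BLM}).

\subsection{Complete families}
We call a family $\{E_b\}_{b\in B}$ \emph{complete} if every deformation of a
member is isomorphic to the pull-back of the family by some morphism
$\Spec R\to B$.

\begin{lem}\label{lem:criterion}
Let $Y$ be a normal projective variety and $\sigma\in\Stab^{\dag}_H(X)$.
Suppose that $\{E_y\}_{y\in Y}$ is a complete family of pairwise
non-isomorphic $\sigma$-stable objects of class $v$ and of the same phase.
Then $Y$ is a fine component of $M_{\sigma}(v)$.
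\end{lem}
\begin{proof}
The induced morphism $g\colon Y\to M_{\sigma}(v)$ is proper and injective on
closed points. Let $S\to T$ be the induced finite homomorphism between the
complete local rings at $g(y)$ and $y$. A $\mathbb{G}_m$-gerbe over $\Spec R$
is trivial. So by completeness every local homomorphism $S\to R$ factors
through $T$. Taking $R=S/(I+\mathfrak{m}_S^k)$ for all $k$, we get
$IT\cap S=I$ for every proper ideal $I\subset S$.

The case $I=0$ shows that $S\subset T$, so $S$ is a domain of dimension
$\dim Y$. If $a/b$ is integral over $S$, it lies in the normal domain $T$,
so $a\in bT\cap S=bS$. Hence $S$ is normal. It follows that $g(Y)$ is a
connected component of $M_{\sigma}(v)$ and that this component is normal. By
Zariski's main theorem, $g$ is an isomorphism onto it.
\end{proof}

The next lemma is the source of the bound $\dim X\ge4$.

\begin{lem}\label{lem:three}
Let $W$ be a projective variety with $H^1(\oO_W)=0$, and let $L_0,L_1,L_2$ be
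line bundles with
\[
H^2(L_1\otimes L_0^{-1})=H^2(L_2\otimes L_1^{-1})=H^3(L_2\otimes L_0^{-1})=0.
\]
Let $C=(F_2\to F_1\to F_0)$ be a complex in degrees $-2,-1,0$, where $F_j$ is
a direct sum of copies of $L_j$. Then every deformation of $C$ is isomorphic
to a complex
\[
F_2\otimes R\to F_1\otimes R\to F_0\otimes R
\]
which reduces to $C$. If $C$ is exact in the middle, so is this complex, and
the images and cokernels of its differentials are $R$-flat.
\end{lem}
\begin{proof}
Let $C_R$ be a deformation. The hypotheses give $\Ext^1(L_0,C)=0$, so the
natural map $F_0\to C$ lifts to $F_0\otimes R\to C_R$. Its cone is $D_R[1]$
for a deformation $D_R$ of $D=(F_2\to F_1)$. Likewise $\Ext^1(L_1,D)=0$, so
$F_1\to D$ lifts, and the cone of the lift is a deformation of $F_2[1]$. That
deformation is trivial as $H^1(\oO_W)=0$.

Thus $D_R$ is a complex $F_2\otimes R\to F_1\otimes R$, and $C_R$ is the cone
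of a morphism $D_R\to F_0\otimes R$. This morphism factors through
$\mathcal{H}^0(D_R)$, so it is a map of complexes. This proves the first
assertion. The second is the criterion for flatness by lifting of relations.
\end{proof}

\section{Stable vector bundles on singular varieties}\label{sec:bundle}

In this section $Y$ is a normal projective variety of dimension $n\ge2$, and
$\oO(1)$ is very ample of degree $d$. We normalize degrees by
$\deg F=c_1(F)\cdot\oO(1)^{n-1}/d$, and put $\mu=\deg/\rk$ and $\gamma=d/n!$.
There is a constant $\kappa$, depending only on $(Y,\oO(1))$, such that every
torsion free sheaf $F$ satisfies
\begin{align}\label{hilb}
\chi(F(m))=\gamma\rk(F)\bigl(m^n+n(\mu(F)+\kappa)m^{n-1}\bigr)+O(m^{n-2}).
\end{align}
When $G(m)$ is globally generated, we set
\[
T_m(G):=\Ker\bigl(H^0(G(m))\otimes\oO(-m)\to G\bigr).
\]
For $m\gg0$, $T_m$ takes a flat family over a base of finite type to a flat
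family.

\subsection{Estimates for sections}
Put $e(F)=h^0(F)-\rk F$.

\begin{lem}\label{lem:cliff}
If $F\neq0$ is torsion free and globally generated, then
\[
e(F)\le d\,(1+\mu_{\max}(F))(1+\deg F)^{n-2}\deg F .
\]
\end{lem}
\begin{proof}
On a smooth curve, $F$ contains a trivial subsheaf of the same rank, so
$e(F)\le d\deg F$. In higher dimension, let $F'$ be the restriction of $F$ to
a general hyperplane section. This section is normal, and $F'$ is torsion
free. For $j\ge1$, multiplication by a form of degree $j$ embeds $H^0(F'(-j))$
into the space of sections of $F'$ vanishing at a general point. Hence
$h^0(F'(-j))\le e(F')$. Since $h^0(F(-j))=0$ for $j>\mu_{\max}(F)$, we have
\[
h^0(F)\le\sum_{0\le j\le\mu_{\max}(F)}h^0(F'(-j)),
\]
and so $e(F)\le(1+\mu_{\max}(F))e(F')$. All quotients of $F'$ have
non-negative degree, so $\mu_{\max}(F')\le\deg F'=\deg F$. Induction on $n$
finishes the proof.
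\end{proof}

\begin{lem}\label{lem:LPS}
(i) For each $r$ there is a constant $C>0$ such that
$h^0(F)\le\gamma\rk(F)(\mu_{\max}(F)+C)^n$ for all torsion free $F$ with
$\rk F\le r$ and $\mu_{\max}(F)\ge0$.

(ii) Let $F$ run through non-zero subsheaves of the members of a bounded family
of torsion free sheaves, with $\mu(F)$ bounded below. Then, uniformly in $F$,
\[
h^0(F(m))\le\gamma\rk(F)\bigl(m^n+n(\mu(F)+\kappa)m^{n-1}\bigr)+O(m^{n-2}).
\]
\end{lem}
\begin{proof}
Part (i) is the Le Potier--Simpson estimate~\cite[Section~3.3]{HL}. For (ii),
let $\overline{F}$ be the restriction of $F$ to a general curve section.
Successive hyperplane sections give
\[
h^0(F(m))\le\sum_{j\ge0}\binom{j+n-2}{n-2}h^0(\overline{F}(m-j)).
\]
The members of the bounded family embed into sums of copies of a fixed
$\oO(k_0)$. So $\mu_{\max}(\overline{F})\le k_0$, and then
$\mu_{\min}(\overline{F})$ is bounded below. Consequently there is a uniform
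$k_1$ such that $h^0(\overline{F}(k))$ equals $\chi(\overline{F}(k))$ for
$k>k_1$, vanishes for $k<-k_1$, and is bounded for $|k|\le k_1$. Up to a
uniform error $O(m^{n-2})$, the sum is therefore
\[
\sum_{j=0}^m\binom{j+n-2}{n-2}\chi(\overline{F}(m-j)).
\]
This is a polynomial in $m$ with uniformly bounded coefficients. Its
$(n-1)$-st difference is $\chi(\overline{F}(m))$, so its two leading terms are
those of (\ref{hilb}).
\end{proof}

\subsection{Stability of syzygy sheaves}

\begin{prop}\label{prop:syz}
Let $G$ run through a bounded family of slope stable torsion free sheaves. For
$m\gg0$, all the sheaves $T_m(G)$ are slope stable.
\end{prop}
\begin{proof}
We may fix the Hilbert polynomial of $G$, hence its rank $r$ and slope $\mu$.
All estimates below are uniform in $G$. Put $V=H^0(G(m))$ and
$M=\Ker(V\otimes\oO\to G(m))$. By (\ref{hilb}),
\[
\rho:=\frac{\rk M}{r(m+\mu)}
=\gamma\bigl(m^{n-1}+((n-1)\mu+n\kappa)m^{n-2}\bigr)+O(m^{n-3}).
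\]
Suppose that $M$ is not stable. Choose a saturated subsheaf
$0\neq S\subsetneq M$ of slope $\mu_{\max}(M)$. Put $Q=(V\otimes\oO)/S$ and
$\delta=\deg Q$. The inequality $\mu(S)\ge\mu(M)$ reads $\rho\delta\le\rk S$.
In particular
\begin{align}\label{strict}
\delta<r(m+\mu).
\end{align}
The sheaf $Q$ is an extension of $G(m)$ by $M/S$, and
$\mu_{\max}(M/S)\le\mu_{\max}(M)\le0$. So $Q$ is torsion free and globally
generated, $\mu_{\max}(Q)\le m+\mu$, and $V\subset H^0(Q)$.

Fix $\varepsilon>0$. Let $Q'\subset Q$ be the part of the HN filtration with
slopes greater than $\varepsilon m$, and put $Q''=Q/Q'$. Write $\delta'$,
$\delta''\ge0$ for their degrees, $r'=\rk Q'$ and $V'=V\cap H^0(Q')$. Then
$r'\le2r/\varepsilon$. By Lemma~\ref{lem:cliff} and (\ref{strict}), we can
choose $\varepsilon$ independently of $m\gg0$ so that
$e(Q'')\le\rho\delta''/2$. Since $\rk S=\dim V-\rk Q$, we have
\begin{align}\label{key}
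\rho(\delta'+\delta'')\le\rk S\le\dim V'+e(Q'').
\end{align}
In particular $Q'\neq0$, as $\rk S>0$.

Let $r_j$ and $\mu_j\in(\varepsilon m,m+\mu]$ be the ranks and slopes of the HN
factors of $Q'$. By Lemma~\ref{lem:LPS}~(i),
$\dim V'\le\gamma\sum_j r_j\mu_j^n+O(m^{n-1})$. So (\ref{key}) gives
\[
\gamma\sum_jr_j\mu_j(m^{n-1}-\mu_j^{n-1})+\rho\delta''/2\le O(m^{n-1}).
\]
Each term on the left is at least $-O(m^{n-1})$. We conclude that
$\mu_j=m+O(1)$ and $\delta''=O(1)$. Then $e(Q'')=O(1)$ by
Lemma~\ref{lem:cliff}, and (\ref{key}) gives
$\dim V'\ge\gamma r'm^n-O(m^{n-1})$.

Let $G'(m)\subset G(m)$ be the image of $Q'$. As $V'$ injects into
$H^0(G'(m))$, Lemma~\ref{lem:LPS}~(i) shows that $\rk G'=r'$. Hence
$Q'\cong G'(m)$. So $\mu':=\mu(G')$ is bounded below, and
$\delta'=r'(m+\mu')$. We now bound $\dim V'$ in (\ref{key}) by
Lemma~\ref{lem:LPS}~(ii). The terms in $m^n$ cancel, and what remains is
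\[
\delta''+(n-1)r'(\mu-\mu')\le O(1/m).
\]
Both terms on the left are non-negative and lie in $\frac{1}{rd}\ZZ$, so they
vanish for $m\gg0$. The stability of $G$ then gives $r'=r$. Thus
$\delta=r(m+\mu)$, contradicting (\ref{strict}).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bundle}}
Assume now that $Y$ is Cohen--Macaulay, $n\ge4$ and $H^1(\oO_Y)=0$. By Serre
duality, vector bundles $F$ in a bounded family satisfy
\begin{align}\label{ESZ}
H^j(F(-m))=0\qquad(j<n,\ m\gg0).
\end{align}

\begin{lem}\label{lem:syzdef}
Let $\{G_y\}_{y\in Y}$ be a complete family of pairwise non-isomorphic
sheaves, having a finite resolution by vector bundles on $Y\times Y$. For
$m\gg0$, the family $\{T_m(G_y)\}_{y\in Y}$ has the same properties.
\end{lem}
\begin{proof}
The existence of a finite resolution is clear. Write $G=G_y$, and let $V$ and
$M$ be as in the previous proof. Applying (\ref{ESZ}) to the dual of the
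resolution gives $\Ext^j(G(m),\oO)=0$ for $j\le2$. Hence
\[
\Hom(M,\oO)=V^{\vee},\qquad\Ext^1(M,\oO)=0.
\]
By the first equality, $M$ determines the inclusion $M\subset V\otimes\oO$, so
it determines $G$. By the second, this inclusion lifts to a map
$M_R\to V\otimes\oO\otimes R$ for any deformation $M_R$. The lift is
injective, and its cokernel is $G_R(m)$ for a deformation $G_R$ of $G$. The
map $V\otimes R\to H^0(G_R(m))$ is an isomorphism by base change. Thus
$M_R(-m)\cong T_m(G_R)$, which proves completeness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bundle}]
The ideal sheaves $I_y$ form a flat family of stable sheaves over $Y$. Choose
$m_2\gg m_1\gg0$. The two evaluation maps which define $T_{m_2}T_{m_1}(I_y)$
give a complex
\begin{align}\label{trunc}
\oO(-m_2)^{\oplus a_2}\to\oO(-m_1)^{\oplus a_1}\to\oO .
\end{align}
It is the beginning of a locally free resolution of $\oO_y$. As $y$ varies,
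these complexes form a complex of vector bundles on $Y\times Y$. Since
$\mathcal{E}xt^j(\oO_y,\oO)=0$ for $j\le1$, dualizing gives an exact sequence
\begin{align}\label{transpose}
0\to\oO\to\oO(m_1)^{\oplus a_1}\to\oO(m_2)^{\oplus a_2}\to G_y\to0,
\end{align}
which defines $G_y$. Exactness for every $y$ implies that the $G_y$ form a flat
family, with a locally free resolution of length two on $Y\times Y$.

The sheaf $G_y$ is locally free away from $y$, and has depth at least $n-2$ at
$y$. So it is torsion free. Its dual $T_{m_2}T_{m_1}(I_y)$ is stable by
Proposition~\ref{prop:syz}, so $G_y$ is stable. It determines $y$, because
$\mathcal{E}xt^2(G_y,\oO)\cong\oO_y$.

We check that $\{G_y\}$ is complete. By (\ref{ESZ}) and $n\ge4$,
Lemma~\ref{lem:three} applies to the resolution (\ref{transpose}). So any
deformation of $G_y$ is resolved by a complex with the same terms. The dual
complex deforms (\ref{trunc}), so it is exact in the middle, with flat images
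and cokernels. Its last cokernel is a flat quotient of $\oO\otimes R$ of
relative length one. This is the structure sheaf of the graph of a morphism
$h\colon\Spec R\to Y$. Each of the two differentials is given by sections of a
twist of its image. These sections form an $R$-basis of all sections, since
this is so over $\CC$ and higher cohomology vanishes. Therefore the dual
complex is the pull-back of (\ref{trunc}) by $h$, as required.

Finally put $E_y=T_{m_4}T_{m_3}(G_y)$ with $m_4\gg m_3\gg m_2$. This is a
second syzygy of a sheaf of projective dimension two, so it is locally free.
The other assertions follow from Proposition~\ref{prop:syz} and
Lemma~\ref{lem:syzdef}.
\end{proof}

\section{Line bundles of equal phase}\label{sec:line}

In this section $X\subset\PP^N$ is a smooth projective variety of dimension
$n\ge3$, with $N>n$ and $\oO_X(1)=\oO_X(H)$. Our goal is the following.

\begin{prop}\label{prop:align}
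For every $\ell_0>0$ there are integers $k_0,k_1,k_2$ with
$k_0-k_1\ge\ell_0$ and $k_1-k_2\ge\ell_0$, and
$\sigma_0\in\Stab^{\dag}_H(X)$, such that the objects
\[
\oO_X(k_0),\quad\oO_X(k_1)[1],\quad\oO_X(k_2)[2]
\]
are $\sigma_0$-stable of phase $1/2$.
\end{prop}

We first show that line bundles are nearly semistable for a whole ball of
stability conditions. Stability then follows from the integrality of the rank.

\subsection{Estimates for phases}
For $G\in D^b\Coh(A)$, put
\[
P_G(z)=\int_Ae^{-z\Theta}\ch(G)\in\RR[z]_{\le N}.
\]
Let $\tau$ be a stability condition on $A$ whose central charge has values in
$\QQ[i]$ and depends only on $P_G$.

An external product of line bundles and skyscraper sheaves on the factors of
$A$ is the image of a skyscraper sheaf under a product of autoequivalences of
the factors. Such a product preserves $\Lambda_A$. So by
Theorem~\ref{thm:Li}~(i), these sheaves are stable for every stability
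condition on $A$. Let $A'\subset A$ be the product of the first $n$ factors,
and let $\psi_m(k)$ be the $\tau^{(m)}$-phase of $\oO_{A'}(2k\Theta)$.

\begin{lem}\label{lem:phase}
Fix finitely many $\tau$ as above. After moving $X$ by an automorphism of
$\PP^N$, the following hold for each of them as $m\to\infty$, uniformly in
$k\in\ZZ$:
\[
\psi_m(k+1)-\psi_m(k)=o(1),\qquad
\phi^{\pm}_{\tau^{(m)}}(\pi^{\ast}\oO_X(k))-\psi_m(k)=o(1).
\]
\end{lem}
\begin{proof}
\emph{Step 1.} By the uniqueness in Theorem~\ref{thm:Li}~(i), $\tau^{(m)}$ is
invariant under translations, $\Pic^0(A)$ and permutations of the factors.

Let $L$ be a fixed line bundle with $c_1(L)\in\bigoplus_j\ZZ\Theta_j$. For
$m\gg0$, let $\tau'$ be the small deformation of $\tau$ whose central charge is
that of $\tau$ composed with multiplication by $e^{c_1(L)/m^2}$. By uniqueness
again, $(\ast\otimes L)^{-1}\tau^{(m)}=(\tau')^{(m)}$. The distance between the
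slicings of $\tau$ and $\tau'$ tends to zero. Hence tensoring by $L$ changes
$\phi^{\pm}_{\tau^{(m)}}$ by $o(1)$, uniformly over all non-zero objects. This
proves the first estimate.

Call a sheaf $G$ on $\PP^N$ \emph{concentrated} if the second estimate holds
with $G$ in place of $\oO_X$. We have shown that this property is preserved by
a fixed twist. It is also preserved by extensions.

\emph{Step 2.} Choose $N-n$ general points of $\PP^1$, and let
$\Pi\cong\PP^n$ be the linear subspace of $\mathrm{Sym}^N\PP^1$ of divisors
containing them. It is an intersection of $N-n$ hyperplanes, one for each
point. The pull-back of each hyperplane to $A$ is a sum of translates of the
$\Theta_j$, and no translate occurs twice. Filter the structure sheaves of
these pull-backs by their components, and take the derived tensor product. We
find that $\pi^{\ast}\oO_{\Pi}$ is an iterated extension of external products
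of $n$ line bundles and $N-n$ skyscraper sheaves. By Step~1, $\oO_{\Pi}$ is
concentrated.

\emph{Step 3.} Choose an $n$-dimensional complete intersection
\[
W=\{f_1=\dots=f_{N-n}=0\}\supset X.
\]
Choose coordinates $(x,y)$ on $\PP^N$ with $\Pi=\{y=0\}$ and
$W\cap\{x=0\}=\emptyset$. The complete intersections $W_s=\{f_j(sx,y)=0\}$
form a flat family over $\mathbb{A}^1$. For $s\neq0$, $W_s$ is the image of
$W$ under an automorphism of $\PP^N$. The sheaf $\oO_{W_0}$ is an iterated
extension of twists of $\oO_{\Pi}$, so it is concentrated.

If $e^{i\pi\alpha}\in\RR\cdot\QQ[i]$, then the heart
$\pP((\alpha,\alpha+1])$ of $\tau^{(m)}$ is
noetherian~\cite[Proposition~5.0.1]{AP}. Such $\alpha$ are dense. If one member
of a family over a smooth curve lies in a noetherian heart, then all but
finitely many members do~\cite[Sections~3.1--3.3]{AP}. Apply this to two hearts
whose intervals of phases meet in a small neighborhood of $\psi_m(k)$. There
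are countably many pairs $(m,k)$, so $\oO_{W_s}$ is concentrated for very
general $s$. After moving $X$ and $W$, we may thus assume that $\oO_W$ is
concentrated for each of the given $\tau$.

\emph{Step 4.} A fixed coherent sheaf $G$ on $\PP^N$ has a resolution of length
at most $N+1$ by sums of line bundles. By Step~1, the HN phases of
$\pi^{\ast}G(k)$, minus the phase of $\oO_A(2k\Theta)$, lie in
$[-o(1),N+1+o(1)]$. This also applies to $\oO_{\Pi}$. So the HN phases of
$\pi^{\ast}G(k)$ are within $N+2$ of $\psi_m(k)$ for $m\gg0$.

Put $l=N+3$. Since $W$ is Gorenstein and $\oO_X$ is a maximal Cohen--Macaulay
$\oO_W$-module, there are exact sequences
\begin{gather*}
0\to G\to F_{l-1}\to\dots\to F_0\to\oO_X\to0,\\
0\to\oO_X\to F^0\to\dots\to F^{l-1}\to G'\to0,
\end{gather*}
where the $F_j$ and $F^j$ are sums of twists of $\oO_W$. The second sequence is
obtained by dualizing a resolution of $\mathcal{H}om(\oO_X,\oO_W)$. Thus
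$\oO_X$ is an iterated extension of the $F_j[j]$ and $G[l]$, which gives
$\phi^-\ge\psi_m(k)-o(1)$. It is also an iterated extension of the $F^j[-j]$
and $G'[-l]$, which gives $\phi^+\le\psi_m(k)+o(1)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:align}}
\begin{proof}
Give $\RR[z]_{\le N}$ the maximum norm of the coefficients. For a real linear
form $\lambda$ on it, put $Z_{\lambda}(P)=-P(i)+\lambda(P)$. Let $\aA$ be the
heart of $\tau_0$. By the support property, there is a rational $\delta>0$ such
that (\ref{small}) holds for $\tau_0$ whenever $\lVert\lambda\rVert\le\delta$.
We get stability conditions $\tau_{\lambda}=(Z_{\lambda},\aA)$. The ball
$\lVert\lambda\rVert\le\delta$ is a polytope with rational vertices. Move $X$
so that Lemma~\ref{lem:phase} holds for $\tau_0$ and for the $\tau_{\lambda}$
at these vertices.

For $m\gg0$ put $\Psi=[m]_{\ast}\pi^{\ast}\iota_{\ast}$, and let $\aA_m$ be the
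heart of $\Psi^{-1}\tau_0$. For $F\in D^b\Coh(X)$, the polynomial $P_{\Psi F}$
has degree at most $n$. Let $w(F)$ be its multiple by the positive constant,
independent of $F$, which makes the coefficient of $z^n$ equal to
$(-1)^n\rk F$. Since $\Psi$ preserves semistability, (\ref{small}) also holds
on $X$. Therefore
\[
(Z_{\lambda}\circ w,\aA_m)\in\Stab^{\dag}_H(X)
\qquad(\lVert\lambda\rVert\le\delta).
\]

If $\arg(i-t_j)=(5-2j)\pi/2n$ for $j=0,1,2$, then $t_0>t_1>t_2$ and the numbers
$(t_j-i)^n$ are purely imaginary. The polynomials $(t_j-z)^n$ are linearly
independent. So we can choose rational $t_j$ such that these equations hold up
to an error less than $\pi/4n$, and such that the system
$\Ree Z_{\lambda}((t_j-z)^n)=0$, $j=0,1,2$, has a solution with
$\lVert\lambda\rVert<\delta/2$.

Let $m\to\infty$ through values for which the $k_j:=m^2t_j/2$ are integers.
Then $k_0-k_1$ and $k_1-k_2$ tend to infinity, and
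\[
w(\oO_X(k_j))\to(t_j-z)^n.
\]
The $\tau_0^{(m)}$-central charge of $\oO_{A'}(2k\Theta)$ is $-(2k-m^2i)^n$.
Hence, for $\tau_0$, the number
$\psi_m(k)-\frac{n}{\pi}\arg(i-2k/m^2)$ is an integer. It is independent of
$k$ by the first estimate of Lemma~\ref{lem:phase}. By the second, there is an
integer $a$ such that the three objects $S_j=\oO_X(k_j)[j+a]$ lie in $\aA_m$.
For $m\gg0$, choose $\lambda_m$ with
\[
\lVert\lambda_m\rVert\le\delta/2,\qquad
\Ree Z_{\lambda_m}(w(S_j))=0\quad(j=0,1,2).
\]
We claim that each $S=S_j$ is stable for $(Z_{\lambda_m}\circ w,\aA_m)$. A
shift of this stability condition is then the required $\sigma_0$.

Otherwise there is an exact sequence $0\to F\to S\to G\to0$ of non-zero objects
of $\aA_m$ with
\begin{align}\label{destab}
\Ree Z_{\lambda_m}(w(F))\le0\le\Ree Z_{\lambda_m}(w(G)).
\end{align}
Its image under $\Psi$ is exact in $\aA$. For a vertex $\lambda$, the
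$\tau_{\lambda}$-HN phases of $\Psi S$ differ by $o(1)$. Hence
\[
\arg Z_{\lambda}(w(F))-o(1)\le\arg Z_{\lambda}(w(S))
\le\arg Z_{\lambda}(w(G))+o(1).
\]
The middle term stays in a compact subset of $(0,\pi)$. So
$\Imm Z_0(w(F))>0$. Also $\Imm Z_0(w(G))>0$ by (\ref{destab}).

Put $\widehat{w}=w/\Imm Z_0(w)$, and let $u$ be either
$\widehat{w}(F)-\widehat{w}(S)$ or $\widehat{w}(S)-\widehat{w}(G)$. Taking
cotangents, we obtain $\Ree Z_{\lambda}(u)\ge-o(1)$ at every vertex. By
convexity this holds for all $\lVert\lambda\rVert\le\delta$. But
$\Ree Z_{\lambda_m}(u)\le0$ by (\ref{destab}). Subtracting gives
$\nu(u)\ge-o(1)$ for all $\lVert\nu\rVert\le\delta/2$, that is,
$\lVert u\rVert=o(1)$.

The coefficient of $z^n$ in $\widehat{w}(S)$ is bounded away from zero. So for
$m\gg0$, $\rk F$ and $\rk G$ are non-zero integers of the same sign. This
contradicts $\rk F+\rk G=\pm1$.
\end{proof}

\section{Birational contractions as moduli spaces}\label{sec:main}

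Let $X\dashrightarrow Y$ be as in Theorem~\ref{thm:main}. There is an open
subset $U$ common to $X$ and $Y$ whose complement in $Y$ has codimension at
least two. If $\widetilde{Y}\to Y$ is a resolution, then
$H^1(\oO_Y)\subset H^1(\oO_{\widetilde{Y}})\cong H^1(\oO_X)=0$. So
Theorem~\ref{thm:bundle} provides a family $\{E_y\}_{y\in Y}$ of bundles
on $Y$.

\subsection{Transport along the graph}
Let $\Gamma\subset X\times Y$ be the closure of the graph, with projections
$p\colon\Gamma\to X$ and $q\colon\Gamma\to Y$. For $m\gg0$, put
\[
V_y=H^0(Y,E_y(m)),\qquad Q_y=p_{\ast}q^{\ast}(E_y(m)).
\]

\begin{lem}\label{lem:quot}
(i) The natural maps $V_y\otimes\oO_X\to Q_y$ form a flat family of torsion
free quotients over $Y$.

(ii) Every deformation of one of these quotients is pulled back from this
family, up to an automorphism of $V_y\otimes R$.

(iii) Let $K_y$ be the kernel. For $0\neq V'\subsetneq V_y$, the sheaf
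$K'=K_y\cap(V'\otimes\oO_X)$ satisfies
\[
\frac{\rk K'}{\dim V'}<\frac{\rk K_y}{\dim V_y}.
\]
\end{lem}
\begin{proof}
(i) The bundles $q^{\ast}E_y$ form a flat family on $\Gamma$; it is here that
local freeness is needed. Since $q^{\ast}\oO(1)$ is $p$-ample, the $Q_y$ form a
flat family for $m\gg0$. They are torsion free because $\Gamma$ is integral.
Surjectivity follows from relative Serre vanishing for
$I_{\Gamma}\otimes E_y(m)$ along $X\times Y\to X$.

(ii) Let $Q_R$ be a deformation of the quotient $Q_y$. Over $U$, it is a
morphism from $U\times\Spec R$ to a Grassmannian. Its reduction extends to the
morphism on $Y$ defined by $V_y\otimes\oO_Y\to E_y(m)$. Cover $Y$ by the
preimages of the standard affine charts. The coordinate functions extend
uniquely across $(Y\setminus U)\times\Spec R$, since $Y$ is normal. So $Q_R|_U$
extends to a quotient bundle $E_R(m)$ on $Y\times\Spec R$, where $E_R$ deforms
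$E_y$ and $V_y\otimes R\cong H^0(E_R(m))$.

By Theorem~\ref{thm:bundle}, $E_R$ is induced by a morphism $\Spec R\to Y$.
Pulling back the family in (i) by this morphism gives a flat quotient $Q'_R$ of
$V_y\otimes\oO_X\otimes R$ which agrees with $Q_R$ on $U$. Both sheaves are
iterated extensions of the torsion free sheaf $Q_y$, so neither has a non-zero
section supported outside $U$. Hence the two quotients have the same kernel.

(iii) By the criterion of Le Potier and Simpson~\cite[Theorem~4.4.1]{HL}, for
$m\gg0$ every subsheaf $F\subset E_y$ with $0<\rk F<\rk E_y$ satisfies
\[
h^0(F(m))/\rk F<\dim V_y/\rk E_y.
\]
Let $F(m)$ be the subsheaf generated by $V'$. Then
$\dim V'/\rk F<\dim V_y/\rk E_y$, and this is obvious if $\rk F=\rk E_y$.
Since $\rk K'=\dim V'-\rk F$, the claim follows.
\end{proof}

\subsection{A family of complexes on $X$}
From now on $m$ is fixed, and twists refer to $\oO_X(1)=\oO_X(H)$. The sheaves
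$K'$ of Lemma~\ref{lem:quot}~(iii) form a bounded family. So there is
$\ell_0>0$ such that for all $\ell\ge\ell_0$, the sheaves $\oO_X$ and $K_y$ are
$\ell$-regular and
\begin{align}\label{ineq}
\frac{h^0(K'(\ell))}{\dim V'}<\frac{h^0(K_y(\ell))}{\dim V_y}
\qquad(y\in Y,\ 0\neq V'\subsetneq V_y).
\end{align}
Take $k_0,k_1,k_2$ and $\sigma_0$ from Proposition~\ref{prop:align}, and put
$\ell=k_0-k_1$ and $\ell'=k_1-k_2$. Define
\[
V_0=V_y,\qquad V_1=H^0(K_y(\ell)),\qquad V_2=H^0(M_y(\ell')),
\]
where $M_y=\Ker(V_1\otimes\oO_X\to K_y(\ell))$.

The sheaf $M_y$ is a quotient of the kernel of
$V_1\otimes\oO_{\PP^N}\to K_y(\ell)$, which is $1$-regular. So $M_y(\ell')$ is
globally generated. It has no higher cohomology, by the regularity of $\oO_X$
and $K_y$. Therefore $b_j=\dim V_j$ is independent of $y$, and the complexes
\[
C_y=\bigl(V_2\otimes\oO_X(k_2)\to V_1\otimes\oO_X(k_1)\to
V_0\otimes\oO_X(k_0)\bigr),
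\]
placed in degrees $-2,-1,0$, are the fibers of a complex of vector bundles on
$X\times Y$. Each $C_y$ is exact in the middle, and
$\mathcal{H}^0(C_y)=Q_y(k_0)$. Let $v$ be their numerical class.

\begin{prop}\label{prop:complete}
The family $\{C_y\}_{y\in Y}$ is complete, and its members are pairwise
non-isomorphic.
\end{prop}
\begin{proof}
The object $C_y$ determines $Q_y|_U$. By normality this determines $E_y$, and
hence $y$.

Since $\dim X\ge4$, Kodaira vanishing shows that Lemma~\ref{lem:three} applies
to $C_y$. A deformation of $C_y$ is therefore a complex with the same terms,
exact in the middle, whose last cokernel is a deformation of the quotient
$Q_y(k_0)$. By base change, $V_1\otimes R$ and $V_2\otimes R$ are the full
spaces of sections of the resulting deformations of $K_y(\ell)$ and
$M_y(\ell')$. So the complex is recovered from the quotient by the construction
above. Now apply Lemma~\ref{lem:quot}~(ii).
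\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
Put $S_j=\oO_X(k_j)[j]$. These are simple objects of the category $\pP(1/2)$ of
$\sigma_0$, and $C_y$ is an iterated extension of the objects
$V_j\otimes S_j$. In particular $C_y\in\pP(1/2)$. For $j\ge i$ we have
\[
\Ext^1(S_i,S_j)=H^{1+j-i}(\oO_X(k_j-k_i))=0,
\]
because $H^1(\oO_X)=0$ and $\dim X\ge4$. Hence every object of $\pP(1/2)$ whose
simple factors are among the $S_j$ has a unique filtration
$F_0\subset F_1\subset F_2$ with graded pieces of the form $V'_j\otimes S_j$.
This filtration is functorial and exact. For $C_y$ it is the filtration by the
terms of the complex, and its connecting maps are the differentials. A
subobject $F\subset C_y$ in $\pP(1/2)$ therefore gives subspaces
$V'_j\subset V_j$ which form a subcomplex.

The Hilbert polynomials of $S_0,S_1,S_2$ are linearly independent. Fix
$B>b_1b_2$, and choose a linear form $\theta$ on the lattice of Hilbert
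polynomials with
\[
\theta\Bigl(\sum_jc_j[S_j]\Bigr)=B(b_0c_1-b_1c_0)+(b_1c_2-b_2c_1).
\]
Then $\theta(v)=0$. Let $0\neq F\subsetneq C_y$ and put $c_j=\dim V'_j$. If
$c_0=0$, then $c_1=c_2=0$, since $V_1$ and $V_2$ are spaces of sections of the
respective kernels. So $c_0>0$, and there are three cases.
\begin{itemize}
\item If $c_0<b_0$, then $V'_1\subset H^0(K'(\ell))$ with
$K'=K_y\cap(V'_0\otimes\oO_X)$. By (\ref{ineq}), $b_0c_1-b_1c_0\le-1$.
\item If $c_0=b_0$ and $c_1<b_1$, then again $b_0c_1-b_1c_0\le-1$.
\item If $c_0=b_0$ and $c_1=b_1$, then $c_2<b_2$.
\end{itemize}
In every case $\theta(F)<0$. By Lemma~\ref{lem:king}, there is
$\sigma\in\Stab^{\dag}_H(X)$ near $\sigma_0$ for which all the $C_y$ are stable
of phase $1/2$. By Proposition~\ref{prop:complete} and
Lemma~\ref{lem:criterion}, $Y$ is a fine component of $M_{\sigma}(v)$.
\end{proof}

\section{Necessity of the assumptions}\label{sec:ex}

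Let $\mathrm{Spl}(X)$ be Inaba's algebraic space~\cite{Ina} of objects
$E\in D^b\Coh(X)$ with $\Hom(E,E)=\CC$ and $\Ext^{<0}(E,E)=0$. A fine component
is an open subspace of $\mathrm{Spl}(X)$ with a universal family. The examples
below exclude even this, so they do not depend on the choice of a stability
condition or of a class.

\subsection{The dimension}
Let $Y\subset\PP^4$ be a general quintic containing a plane. It has sixteen
nodes, and blowing up the plane gives a small resolution $X\to Y$. Here $X$ is
a projective Calabi--Yau 3-fold with $H^1(\oO_X)=0$.

\begin{prop}
The variety $Y$ is not isomorphic to an open subspace of $\mathrm{Spl}(X)$.
\end{prop}
\begin{proof}
By~\cite{BBJ}, the moduli space of simple objects on a Calabi--Yau 3-fold is
locally the critical locus of a function on a smooth variety. After splitting
off squares, the ideal of a node $g=x_1x_2-x_3x_4$ would thus be generated by
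the partial derivatives of a power series $u(x_1,\dots,x_4)$ with $u(0)=0$. As
$u$ vanishes on its critical locus, $u=gh$ for some $h$. Then
$h\,\partial_jg\in(g)$, so $h\in(g)$. But now all the $\partial_ju$ lie in
$g\cdot(x_1,\dots,x_4)$, a contradiction.
\end{proof}

\subsection{The irregularity}
Let $n\ge4$, and let $X_0\to Y_0=\PP(1^n,2)$ be the blow-up of the singular
point. Let $J$ be the $n$-th power of an elliptic curve with transcendental
$j$-invariant. Choose finite morphisms $Y_0\to\PP^n\leftarrow J$, and move one
of them by a general automorphism of $\PP^n$. Put
\[
X=X_0\times_{\PP^n}J,\qquad Y=Y_0\times_{\PP^n}J.
\]
By the theorems of Kleiman and Fulton--Hansen, $X$ is smooth and connected.
The map $Y\to Y_0$ is \'etale over the singular point. So $X\to Y$ is the
blow-up of finitely many terminal points of type $\frac12(1,\dots,1)$, and is a
composition of extremal contractions. Since $Y$ is finite over $J$, it contains
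no rational curve. It is therefore a minimal model of $X$.

\begin{prop}
No family $\{E_y\}_{y\in Y}$ induces an open immersion
$Y\to\mathrm{Spl}(X)$.
\end{prop}
\begin{proof}
Suppose that $\eE$ is such a family. A rational map from a smooth variety to
$Y$ is a morphism, and it contracts every rational curve. So birational
self-maps of $Y$ are automorphisms, and the rational action of $\Pic^0(J)$ on
$Y$ by tensor product is regular. This action fixes the singular points, so it
is trivial by the rigidity lemma. Thus $E_y\otimes L\cong E_y$ for all
$L\in\Pic^0(J)$.

It follows that every curve in the support of $E_y$ is contracted in $J$. To
see this, pull back a cohomology sheaf of $E_y$ to the normalization of the
curve, divide by torsion and take determinants. The support of $E_y$ is
connected. So either it lies in an exceptional divisor, or it is a point
outside these divisors, in which case $E_y$ is a shifted skyscraper sheaf.

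Suppose that the second case occurs. Then $\eE$ defines a birational map
$Y\dashrightarrow X$, which we may take to be the inverse of $X\to Y$ after an
automorphism of $Y$. The support of $\eE$ contains the closure of its graph. So
over the smooth locus $Y^{\circ}$ of $Y$, $\eE$ is a shifted line bundle on the
graph. Let $L$ be the pull-back of $\oO(1)$ by $X\to X_0\to\PP^{n-1}$. Then
\[
\det\mathbf{R}p_{Y\ast}(\eE\otimes L)\otimes
(\det\mathbf{R}p_{Y\ast}\eE)^{-1}
\]
is a line bundle on $Y$ extending $L^{\pm1}|_{Y^{\circ}}$. This is impossible,
since $L|_{Y^{\circ}}$ is non-trivial in the local class group of each singular
point.

So all the $E_y$ are supported on the exceptional divisors. Then $\eE$ is
pushed forward from $D\times Y$ for an infinitesimal neighborhood $D$ of these
divisors. The scheme $D$ is defined over $\QQ$, because $X_0$ is. Spread out
$Y$ and the object on $D\times Y$ over a variety $S$ defined over
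$\overline{\QQ}$. We obtain a flat projective family $\mathcal{Y}\to S$ with
$Y$ as a complex fiber, and a family of objects on $X$ over
$\mathcal{Y}_{\CC}$ extending $\eE$. By openness, the fibers $\mathcal{Y}_s$
near $Y$ map to $Y$, and these maps are isomorphisms for $s$ in a non-empty
Zariski open set. That set contains a $\overline{\QQ}$-point. So $Y$ is defined
over $\overline{\QQ}$, and hence so is the quotient $J$ of its Albanese
variety. This contradicts the choice of $J$.
\end{proof}

\begin{rmk}
The contraction $X_0\to Y_0$ satisfies the hypotheses of
Theorem~\ref{thm:main}. The determinant argument above shows that the family of
skyscraper sheaves on $X_0$ parameterized by the smooth locus of $Y_0$ does not
extend to a family over $Y_0$. So the objects in Theorem~\ref{thm:main} cannot
in general be taken to be skyscraper sheaves away from the exceptional locus.
\end{rmk}

\begin{thebibliography}{LMPSZ}

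\bibitem[AP]{AP} D.~Abramovich and A.~Polishchuk, \emph{Sheaves of
t-structures and valuative criteria for stable complexes}, J. Reine Angew.
Math. \textbf{590} (2006).

\bibitem[AK]{AK} L.~\'Alvarez-C\'onsul and A.~King, \emph{A functorial
construction of moduli of sheaves}, Invent. Math. \textbf{168} (2007).

\bibitem[Bay]{Bay} A.~Bayer, \emph{A short proof of the deformation property
of Bridgeland stability conditions}, Math. Ann. \textbf{375} (2019).

\bibitem[BLM+]{BLM} A.~Bayer, M.~Lahoz, E.~Macr\`i, H.~Nuer, A.~Perry and
P.~Stellari, \emph{Stability conditions in families}, Publ. Math. IH\'ES
\textbf{133} (2021).

\bibitem[BBJ]{BBJ} C.~Brav, V.~Bussi and D.~Joyce, \emph{A Darboux theorem for
derived schemes with shifted symplectic structure}, J. Amer. Math. Soc.
\textbf{32} (2019).

\bibitem[Bri]{Bri} T.~Bridgeland, \emph{Stability conditions on triangulated
categories}, Ann. of Math. \textbf{166} (2007).

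\bibitem[But]{But} D.~C.~Butler, \emph{Normal generation of vector bundles
over a curve}, J. Differential Geom. \textbf{39} (1994).

\bibitem[Che]{Che} Y.~Cheng, \emph{A remark on the full support property},
arXiv:2608.14540.

\bibitem[ELM]{ELM} L.~Ein, R.~Lazarsfeld and Y.~Mustopa, \emph{Stability of
syzygy bundles on an algebraic surface}, Math. Res. Lett. \textbf{20} (2013).

\bibitem[FM]{FM} B.~Fantechi and R.~M.~Mir\'o-Roig, \emph{Moduli of
generalized syzygy bundles}, arXiv:2306.04317.

\bibitem[FLZ]{FLZ} L.~Fu, C.~Li and X.~Zhao, \emph{Stability manifolds of
varieties with finite Albanese morphisms}, Trans. Amer. Math. Soc.
\textbf{375} (2022).

\bibitem[HL]{HL} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli
spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[Ina]{Ina} M.~Inaba, \emph{Toward a definition of moduli of complexes
of coherent sheaves on a projective scheme}, J. Math. Kyoto Univ. \textbf{42}
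(2002).

\bibitem[Kin]{Kin} A.~King, \emph{Moduli of representations of finite
dimensional algebras}, Quart. J. Math. \textbf{45} (1994).

\bibitem[KM]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of
algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Li]{Li} C.~Li, \emph{A remark on stability conditions on smooth
projective varieties}, arXiv:2601.22994.

\bibitem[LLL+]{LLL} C.~Li, Zh.~Liu, Zi.~Liu, E.~Macr\`i, A.~Perry, P.~Stellari
and X.~Zhao, \emph{Stability conditions and moduli spaces on projective
families}, arXiv:2607.28411.

\bibitem[LMPSZ]{LMPSZ} C.~Li, E.~Macr\`i, A.~Perry, P.~Stellari and X.~Zhao,
\emph{Stability conditions on products of curves and Hilbert schemes of
surfaces}, preprint, 2025.

\bibitem[Liu]{Liu} Y.~Liu, \emph{Stability conditions on product varieties},
J. Reine Angew. Math. \textbf{770} (2021).

\bibitem[MR]{MR} S.~Misra and N.~Ray, \emph{On stability of syzygy bundles},
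arXiv:2405.17006.

\bibitem[Mon]{Mon} S.~Mondal, \emph{Asymptotic stability of syzygy bundles of
Ulrich bundles}, arXiv:2606.28861.

\bibitem[Rek]{Rek} N.~Rekuski, \emph{Stability of kernel sheaves associated to
rank one torsion-free sheaves}, Math. Z. (2024).

\bibitem[Tod1]{Tod1} Y.~Toda, \emph{Stability conditions and extremal
contractions}, Math. Ann. \textbf{357} (2013), arXiv:1204.0602.

\bibitem[Tod2]{Tod2} Y.~Toda, \emph{Stability conditions and birational
geometry of projective surfaces}, Compos. Math. \textbf{150} (2014).

\bibitem[TX]{TX} R.~Tramel and B.~Xia, \emph{Bridgeland stability conditions
on surfaces with curves of negative self-intersection}, Adv. Geom. \textbf{22}
(2022).

\bibitem[Vil]{Vil} N.~Vilches, \emph{Stability conditions on surfaces and
contractions of curves}, arXiv:2508.07019.

\bibitem[Xu]{Xu} C.~Xu, \emph{Bridgeland stability and Gieseker stability I:
Limit stability}, arXiv:2610.37032.

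\end{thebibliography}

\end{document}
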